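\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{mathptmx}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\RP}{\mathbf{RP}}

\begin{document}

\title[Saturated theorem along cubes: an elementary proof]{An elementary proof of the saturated theorem along cubes for a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu and Yu proved that, for any ergodic measure on a minimal system, almost every point is saturated along cubes over the maximal $\infty$-step pro-nilfactor. Their proof applies an IP Szemer\'edi theorem to the Host-Kra cubic measures. We give a short proof that uses neither. Beyond the Shao-Ye description of the regionally proximal relations, it needs only the pigeonhole principle and the mean ergodic theorem. The application to minimal systems without non-trivial finite IP-independence tuples is also proved in full.
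\end{abstract}

\maketitle

\section{Introduction}
We begin with the setting of the theorem, its statement, and a comparison of the two proofs.

\subsection{Characteristic factors}\

Pro-nilfactors govern the $L^2$ limits of multiple ergodic averages, by the work of Host and Kra \cite{HK05} and Ziegler \cite{TZ07}. Their topological versions were constructed by Host, Kra and Maass \cite{HKM10} and by Shao and Ye \cite{SY12}, as quotients by the regionally proximal relations $\RP^{[d]}$. The intersection $\RP^{[\infty]}$ of these relations defines the maximal $\infty$-step pro-nilfactor of a minimal system \cite{DDMSY13}.

A saturation theorem asserts that certain orbit closures in a power of the system contain whole fibres over such a factor. Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY20} proved one along arithmetic progressions. Along cubes there are theorems of Cai and Shao \cite{CS19}, \'Alvarez and Donoso \cite{AD25} and, for general group actions, \'Alvarez \cite{Al26}. These are statements about residual sets, which may be null. The following theorem, from \cite{QY23}, gives a set of full measure. The notation is recalled in Section~\ref{sec:prelim}.

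\begin{Maintheorem}[Qiu-Yu]\label{thmA}
Suppose that $(X,T)$ is minimal, and write $\pi$ for the quotient map $X\to X/\RP^{[\infty]}$. Then
\[
\Omega=\big\{x\in X:\ \{x\}\times(\pi^{-1}(\pi(x)))^{2^d-1}\subseteq\overline{\mathcal{F}^{[d]}}(x^{[d]})\ \text{ for all } d\in\N\big\}
\]
is a dense $G_\delta$ set, and $\mu(\Omega)=1$ for every ergodic measure $\mu$ of $(X,T)$.
\end{Maintheorem}

The only earlier proof known to us is the original one. It applies the IP multiple recurrence theorem of Bergelson and McCutcheon \cite{BM00} to the face actions on a tower of conditional Host-Kra measures. This requires the ergodicity and the projection properties of those measures \cite{HSY17} and the positivity of dual functions \cite{HKM10}. Lusin's theorem is also applied to two maps with values in hyperspaces.

None of these tools is used here. Let $D_r(A)$ be the set of points whose visiting times to $A$ contain all the finite sums of some $r$ integers. Our main step, Proposition~\ref{key}, says that in an ergodic system the roles of two sets can be exchanged:
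\[
W\subseteq D_r(U)\ \text{ and }\ \mu(W)\geqslant\delta
\quad\Longrightarrow\quad
\mu(U\cap D_d(W))>0,
\]
provided that $r$ is large in terms of $d$ and $\delta$. It is proved by induction on $d$. One edge of the required cube is fixed at each step, and what remains is the same problem for a new pair of sets, with $\delta^2/2$ in place of $\delta$. In \cite{QY23} all the edges vary together along IP-sets until the end of the construction, which is why multiple recurrence is needed there. When the edges are fixed one at a time, the pigeonhole argument behind Poincar\'e recurrence is enough.

We keep two ideas of \cite{QY23}. The first is to alter a cube of sets of positive measure one vertex at a time, using reflections to reach each vertex. The second is to combine recurrence along a finite IP-set with ergodicity, as they do for $d=2$. What is new is Proposition~\ref{key} with its induction, together with a direct description of $X\setminus\Omega$ that makes hyperspaces unnecessary.

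\subsection{Applications}\

Independence, in the form developed by Kerr and Li \cite{KL07}, was linked to pro-nilfactors by Dong, Donoso, Maass, Shao and Ye \cite{DDMSY13}. They conjectured that a minimal system is uniquely ergodic if it has no non-trivial $\mathrm{Ind}_{fip}$-pair. Under related hypotheses, Huang, Lian, Shao and Ye \cite{HLSY21} bounded the number of ergodic measures. Qiu and Yu settled the conjecture by deriving the next result from Theorem~\ref{thmA}.

\begin{Maintheorem}[Qiu-Yu]\label{thmB}
Let $k\in\N$, and suppose that the minimal system $(X,T)$ has no non-trivial $\mathrm{Ind}_{fip}$-$(k+1)$-tuple. Write $\pi:X\to Y=X/\RP^{[\infty]}$ for the quotient map, $m$ for the unique invariant measure of $Y$, and $Y_i=\{y\in Y:|\pi^{-1}(y)|=i\}$. Then there are integers $1\leqslant j'\leqslant j\leqslant k$ such that $m(Y_j)=1$, the system $(X,T)$ has at most $j$ ergodic measures, and $Y_{j'}$ is a dense $G_\delta$ set.
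\end{Maintheorem}

Section~\ref{sec:prelim} fixes the notation and states the results that we quote. Theorem~\ref{thmA} is proved in Section~\ref{sec:A}, and Theorem~\ref{thmB} in Section~\ref{sec:B}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\N=\{1,2,\ldots\}$ and all measures are probability measures.

\subsection{Dynamical systems}\

A \emph{minimal system} $(X,T)$ is a compact metric space $(X,\rho)$ with a homeomorphism $T$ all of whose orbits are dense. The translates of any non-empty open set cover $X$, so every invariant Borel measure has full support.

An \emph{ergodic system} $(X,\mathcal{X},\mu,T)$ is a probability space with an invertible, measure preserving, ergodic transformation. By the mean ergodic theorem,
\begin{equation}\label{mean}
\lim_{M\to\infty}\frac1M\sum_{t=1}^{M}\mu(A\cap T^{-t}B)=\mu(A)\mu(B)\qquad(A,B\in\mathcal{X}).
\end{equation}

\subsection{Discrete cubes and IP-sets}\

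Put $\{0,1\}^d_*=\{0,1\}^d\setminus\{\vec0\}$. For $\vec n\in\Z^d$ and $\epsilon\in\{0,1\}^d$, write $\vec n\cdot\epsilon=\sum_i n_i\epsilon_i$. An \emph{$\IP_d$-set} is a set of the form
\[
\IP(\vec n)=\{\vec n\cdot\epsilon:\epsilon\in\{0,1\}^d_*\},\qquad \vec n\in\Z^d .
\]
The generators $n_i$ may be zero, negative or repeated. The only $\IP_0$-set is the empty set. Adding a generator $t$ gives
\begin{equation}\label{add}
\IP(\vec n,t)=\IP(\vec n)\cup\{t\}\cup(t+\IP(\vec n)).
\end{equation}

In either kind of system, let $N(x,A)=\{n\in\Z:T^nx\in A\}$ and
\[
D_d(A)=\{x\in X: N(x,A)\text{ contains an $\IP_d$-set}\}
=\bigcup_{\vec n\in\Z^d}\ \bigcap_{\epsilon\in\{0,1\}^d_*}T^{-\vec n\cdot\epsilon}A .
\]
This set is measurable whenever $A$ is, and $D_0(A)=X$.

For $\omega\in\{0,1\}^d$, let $\epsilon\oplus\omega$ be the coordinatewise sum modulo $2$, and let $\vec n^{\,\omega}$ be the vector with entries $(-1)^{\omega_i}n_i$. Then $\vec n^{\,\omega}\cdot\epsilon=\vec n\cdot(\epsilon\oplus\omega)-\vec n\cdot\omega$. Hence any sets $A_\epsilon\subseteq X$ satisfy the reflection identity
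\begin{equation}\label{reflect}
\bigcap_{\epsilon\in\{0,1\}^d}T^{-\vec n^{\,\omega}\cdot\epsilon}A_{\epsilon\oplus\omega}
=T^{\vec n\cdot\omega}\Big(\bigcap_{\epsilon\in\{0,1\}^d}T^{-\vec n\cdot\epsilon}A_\epsilon\Big).
\end{equation}

\subsection{Dynamical cubespaces and regional proximality}\

Let $(X,T)$ be minimal. Write $X^{[d]}=X^{\{0,1\}^d}$, with the coordinate $\vec0$ listed first, and $x^{[d]}=(x,\ldots,x)\in X^{[d]}$. The orbit closure of $x^{[d]}$ under the face cubegroup is
\[
\overline{\mathcal{F}^{[d]}}(x^{[d]})=\overline{\big\{(T^{\vec n\cdot\epsilon}x)_{\epsilon\in\{0,1\}^d}:\vec n\in\Z^d\big\}}.
\]
A pair $(x,y)$ lies in $\RP^{[d]}$ if for each $\delta>0$ there are points $x',y'$ and an $\IP_d$-set $R$ with $\rho(x,x')<\delta$, $\rho(y,y')<\delta$ and $\rho(T^nx',T^ny')<\delta$ for all $n\in R$.

\begin{theorem}[Shao-Ye \cite{SY12}]\label{SY}
For a minimal system and $d\in\N$, the relation $\RP^{[d]}$ is a closed invariant equivalence relation. It consists of the pairs $(x,y)$ such that $(x,y,\ldots,y)\in\overline{\mathcal{F}^{[d+1]}}(x^{[d+1]})$.
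\end{theorem}

Thus $\RP^{[\infty]}=\bigcap_{d}\RP^{[d]}$ defines a factor map $\pi:X\to Y=X/\RP^{[\infty]}$. If $U$ is open, $y\in U$ and $\pi(x)=\pi(y)$, the theorem shows that $N(x,U)$ contains an $\IP_r$-set for every $r$. In other words,
\begin{equation}\label{fibre}
\pi^{-1}(\pi(U))\subseteq D_r(U)\qquad\text{for all open $U\subseteq X$ and all $r\in\N$}.
\end{equation}
This fact is also the starting point of \cite{QY23}, and it is all that the proof of Theorem~\ref{thmA} uses about this particular factor. For Theorem~\ref{thmB}, including its statement, one needs in addition that $Y$ is uniquely ergodic. This holds because $Y$ is an inverse limit of minimal nilsystems \cite{DDMSY13}.

\subsection{Independence}\

A finite set $F\subseteq\N$ is an \emph{independence set} for subsets $U_1,\ldots,U_l$ of $X$ if $\bigcap_{n\in F}T^{-n}U_{\sigma(n)}\neq\emptyset$ for every map $\sigma:F\to\{1,\ldots,l\}$. We call $(x_1,\ldots,x_l)$ an \emph{$\mathrm{Ind}_{fip}$-$l$-tuple} if, for all neighborhoods $U_i$ of $x_i$ and all $d\in\N$, some $\IP(\vec n)$ with $\vec n\in\N^d$ is an independence set for $U_1,\ldots,U_l$. The tuple is \emph{non-trivial} if its entries are pairwise distinct.

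\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

We first reduce the theorem to a statement about ergodic systems, which is then proved in the two remaining subsections.

\subsection{An intermediate proposition}\

\begin{prop}\label{inter}
Let $(X,\mathcal{X},\mu,T)$ be an ergodic system and $d\in\N$. Let $A$ and $U_\epsilon$, $\epsilon\in\{0,1\}^d_*$, be measurable sets such that $\mu(A)>0$ and $A\subseteq D_r(U_\epsilon)$ for all $\epsilon$ and all $r\in\N$. Then some $\vec n\in\Z^d$ satisfies
\[
\mu\Big(A\cap\bigcap_{\epsilon\in\{0,1\}^d_*}T^{-\vec n\cdot\epsilon}U_\epsilon\Big)>0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmA} assuming Proposition~\ref{inter}]
Fix a countable base of open sets of $X$. For $d\in\N$ and a family $\mathbf U=(U_\epsilon)_{\epsilon\in\{0,1\}^d_*}$ of basic open sets, put
\[
E(\mathbf U)=\Big(\bigcap_{\epsilon\in\{0,1\}^d_*}\pi^{-1}(\pi(U_\epsilon))\Big)\setminus
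\Big(\bigcup_{\vec n\in\Z^d}\ \bigcap_{\epsilon\in\{0,1\}^d_*}T^{-\vec n\cdot\epsilon}U_\epsilon\Big).
\]
A point $x$ lies outside $\Omega$ exactly when, for some $d$, a basic box $\prod_{\epsilon\neq\vec0}U_\epsilon$ meets $(\pi^{-1}(\pi(x)))^{2^d-1}$ but contains none of the points $(T^{\vec n\cdot\epsilon}x)_{\epsilon\neq\vec0}$. So $X\setminus\Omega$ is the union of the countably many sets $E(\mathbf U)$.

Open subsets of $X$ are $\sigma$-compact, so each $\pi^{-1}(\pi(U_\epsilon))$ is an $F_\sigma$ set. The set removed in the definition of $E(\mathbf U)$ is open. Hence $E(\mathbf U)$ is $F_\sigma$, and $\Omega$ is $G_\delta$.

Let $\mu$ be an ergodic measure. If $\mu(E(\mathbf U))>0$, then by \eqref{fibre} we can apply Proposition~\ref{inter} with $A=E(\mathbf U)$, and its conclusion contradicts the definition of $E(\mathbf U)$. Therefore $\mu(\Omega)=1$. Since ergodic measures exist and have full support, $\Omega$ is dense.
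\end{proof}

\subsection{A key proposition}\

For the rest of this section $(X,\mathcal{X},\mu,T)$ is an ergodic system, and all subsets of $X$ under discussion are measurable.

\begin{prop}\label{key}
For every integer $d\geqslant0$ and every $\delta\in(0,1]$ there is $r=r(d,\delta)\in\N$ with the following property. If $W\subseteq D_r(U)$ and $\mu(W)\geqslant\delta$, then $\mu(U\cap D_d(W))>0$.
\end{prop}

The recurrence needed in the proof is supplied by the next lemma. It is the classical cube lemma of Hilbert \cite{Hi92}, in the density form due to Szemer\'edi \cite{Sz69}, with the edges taken from a prescribed IP-set. The usual proof applies.

\begin{lemma}\label{cube}
For every integer $s\geqslant0$ and every $\eta\in(0,1]$ there is an integer $h=h(s,\eta)\geqslant s$ with the following property. If $R$ is an $\IP_h$-set and $\mu(A)\geqslant\eta$, then $R\cap N(z,A)$ contains an $\IP_s$-set for some $z\in A$.
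\end{lemma}

\begin{proof}
We use induction on $s$, starting from $h(0,\eta)=0$. For $s\geqslant1$ put $L=\lceil2/\eta\rceil$ and $h=L+h(s-1,L^{-2})$. Let $R=\IP(n_1,\ldots,n_h)$. The sets $A_i=T^{-(n_1+\cdots+n_i)}A$, $1\leqslant i\leqslant L$, satisfy
\[
\sum_{i<j}\mu(A_i\cap A_j)\geqslant\sum_{i}\mu(A_i)-\mu\Big(\bigcup_iA_i\Big)\geqslant L\eta-1\geqslant1 .
\]
Choose $i<j$ with $\mu(A_i\cap A_j)\geqslant L^{-2}$, and put $t=n_{i+1}+\cdots+n_j$. Then $A'=A\cap T^{-t}A$ has measure at least $L^{-2}$. By induction there are $z\in A'$ and $\vec m\in\Z^{s-1}$ such that
\[
\IP(\vec m)\subseteq\IP(n_{L+1},\ldots,n_h)\cap N(z,A').
\]
By \eqref{add}, the $\IP_s$-set $\IP(\vec m,t)$ is contained in $R\cap N(z,A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We use induction on $d$. For $d=0$ take $r=1$. Indeed, $W\subseteq\bigcup_nT^{-n}U$ forces $\mu(U)>0$, and $D_0(W)=X$.

Let $d\geqslant1$, and put
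\[
s=r(d-1,\delta^2/2),\qquad r=h(s,\delta/2).
\]
Suppose that $W\subseteq D_r(U)$ and $\mu(W)\geqslant\delta$. List the $\IP_r$-sets as $R_1,R_2,\ldots$. Let $W_i$ consist of those $x\in W$ for which $i$ is the least index with $R_i\subseteq N(x,U)$. The sets $W_i$ partition $W$. Define also
\[
G_i=\{z\in W:\ R_i\cap N(z,W)\text{ contains an $\IP_s$-set}\}.
\]
If $W\setminus G_i$ had measure at least $\delta/2$, then Lemma~\ref{cube}, applied to this set and $R_i$, would produce a point of $W\setminus G_i$ that lies in $G_i$. Hence $\mu(G_i)>\delta/2$ for every $i$.

By \eqref{mean} and dominated convergence (the $i$-th term is at most $\mu(W_i)$),
\[
\lim_{M\to\infty}\frac1M\sum_{t=1}^M\sum_i\mu(W_i\cap T^{-t}G_i)=\sum_i\mu(W_i)\mu(G_i)>\frac{\delta^2}{2}.
\]
So we can fix $t$ such that the first of the two sets
\[
W'=\bigcup_i\,(W_i\cap T^{-t}G_i),\qquad U'=U\cap T^{-t}W
\]
has measure at least $\delta^2/2$. For $x\in W_i\cap T^{-t}G_i$ we have
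\[
N(x,U')=N(x,U)\cap N(T^tx,W)\supseteq R_i\cap N(T^tx,W),
\]
and the last set contains an $\IP_s$-set because $T^tx\in G_i$. Thus $W'\subseteq D_s(U')$, and the choice of $s$ gives
\[
\mu(U'\cap D_{d-1}(W'))>0 .
\]

It remains to check that $U'\cap D_{d-1}(W')\subseteq U\cap D_d(W)$. Let $u\in U'$, and suppose that $\IP(\vec m)\subseteq N(u,W')$ with $\vec m\in\Z^{d-1}$. Since $W'\subseteq W\cap T^{-t}W$, both $\IP(\vec m)$ and $t+\IP(\vec m)$ are contained in $N(u,W)$. Since $u\in U'$, we have $u\in U$ and $t\in N(u,W)$. By \eqref{add}, $\IP(\vec m,t)\subseteq N(u,W)$, so $u\in U\cap D_d(W)$.
\end{proof}

\subsection{Proof of Proposition~\ref{inter}}\

Call a family of sets $(A_\epsilon)_{\epsilon\in\{0,1\}^d}$ \emph{admissible} if $\bigcap_{\epsilon}T^{-\vec n\cdot\epsilon}A_\epsilon$ has positive measure for some $\vec n\in\Z^d$.

\begin{lemma}\label{replace}
Let $(A_\epsilon)$ be admissible and $\omega\in\{0,1\}^d$. If $A_\omega\subseteq D_r(U)$ for all $r\in\N$, then the family remains admissible when the set at the vertex $\omega$ is replaced by $U$.
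\end{lemma}

\begin{proof}
By \eqref{reflect}, admissibility is unaffected by the relabelling $\epsilon\mapsto\epsilon\oplus\omega$. We may therefore assume that $\omega=\vec0$. Choose $\vec n$ such that $W=\bigcap_\epsilon T^{-\vec n\cdot\epsilon}A_\epsilon$ has positive measure. Then $W\subseteq A_{\vec0}\subseteq D_r(U)$ for all $r$, so Proposition~\ref{key} with $\delta=\mu(W)$ gives $\mu(U\cap D_d(W))>0$. As $\Z^d$ is countable, there is $\vec m\in\Z^d$ for which the left side of
\[
U\cap\bigcap_{\epsilon\in\{0,1\}^d_*}T^{-\vec m\cdot\epsilon}W\ \subseteq\ U\cap\bigcap_{\epsilon\in\{0,1\}^d_*}T^{-(\vec m+\vec n)\cdot\epsilon}A_\epsilon
\]
has positive measure. Thus $\vec m+\vec n$ shows that the new family is admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inter}]
The family with $A$ at every vertex is admissible, as we see by taking $\vec n=\vec0$. For each $\epsilon\neq\vec0$ in turn, use Lemma~\ref{replace} to replace the set $A$ at the vertex $\epsilon$ by $U_\epsilon$. The final family is admissible, which is the assertion.
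\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

The deduction of Theorem~\ref{thmB} from Theorem~\ref{thmA} follows the lines of \cite{QY23}. We prove the auxiliary facts along the way.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\Omega$ be the set in Theorem~\ref{thmA}.

\medskip
\noindent{\bf Claim 1:} $|\pi^{-1}(\pi(x))|\leqslant k$ for every $x\in\Omega$.

\begin{proof}[Proof of Claim 1]
Suppose that $x_1,\ldots,x_{k+1}$ are distinct points of $\pi^{-1}(\pi(x))$. Let $d\in\N$, and let $U_1,\ldots,U_{k+1}$ be neighborhoods of these points, which we may take to be pairwise disjoint. Denote by $S$ the set of maps $\{0,1\}^d\to\{1,\ldots,k+1\}$. Choose $q\in\N$ and a surjection $\alpha\mapsto s_\alpha$ from $\{0,1\}^q_*$ onto $S$.

Consider the point of $X^{[d+q]}$ whose coordinate at $(\epsilon,\alpha)$ is $x$ if $\alpha=\vec0$, and $x_{s_\alpha(\epsilon)}$ otherwise. It belongs to $\overline{\mathcal{F}^{[d+q]}}(x^{[d+q]})$ because $x\in\Omega$. So there are $\vec n\in\Z^d$ and $\vec a\in\Z^q$ with $T^{\vec n\cdot\epsilon}(T^{\vec a\cdot\alpha}x)\in U_{s_\alpha(\epsilon)}$ for all $\epsilon$ and all $\alpha\neq\vec0$. Consequently
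\begin{equation}\label{indep}
\bigcap_{\epsilon\in\{0,1\}^d}T^{-\vec n\cdot\epsilon}U_{s(\epsilon)}\neq\emptyset\qquad\text{for every }s\in S .
\end{equation}
Since $U_1\cap U_2=\emptyset$, the numbers $\vec n\cdot\epsilon$ are pairwise distinct. In particular no $n_i$ is zero. By \eqref{reflect}, property \eqref{indep} is preserved when the signs of any of the $n_i$ are changed, so we may assume that $\vec n\in\N^d$. Then $\IP(\vec n)$ is an independence set for $U_1,\ldots,U_{k+1}$. Thus $(x_1,\ldots,x_{k+1})$ is a non-trivial $\mathrm{Ind}_{fip}$-$(k+1)$-tuple, contrary to the hypothesis.
\end{proof}

For $i,p\in\N$, the set of $y\in Y$ whose fibre contains $i$ points at mutual distances at least $1/p$ is closed, by compactness. Taking the union over $p$ shows that $\{y:|\pi^{-1}(y)|\geqslant i\}$ is Borel. Hence each $Y_i$ is an invariant Borel set. Every ergodic measure $\mu$ of $X$ satisfies $\pi_*\mu=m$, so Claim~1 and Theorem~\ref{thmA} give
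\[
m(Y_1\cup\cdots\cup Y_k)\geqslant\mu(\Omega)=1 .
\]
As $m$ is ergodic, $m(Y_j)=1$ for some $j\leqslant k$.

\medskip
\noindent{\bf Claim 2:} If $\mu_1,\ldots,\mu_l$ are distinct ergodic measures of $(X,T)$, then $l\leqslant j$.

\begin{proof}[Proof of Claim 2]
These measures are mutually singular and inner regular. So there are pairwise disjoint $\sigma$-compact sets $K_1,\ldots,K_l$ with $\mu_i(K_i)=1$. Each $\pi(K_i)$ is $\sigma$-compact, and $m(\pi(K_i))=1$ because $\pi_*\mu_i=m$. Pick $y\in Y_j\cap\bigcap_i\pi(K_i)$. Its fibre has $j$ points and meets every $K_i$, so $l\leqslant j$.
\end{proof}

Finally, let $j'\leqslant j$ be the least cardinality of a fibre of $\pi$. The set $Y_{j'}$ is non-empty and invariant, hence dense. Let $O_p$ be the set of $y\in Y$ whose fibre can be covered by $j'$ open balls of radius $1/p$. Since $\pi$ is a closed map, $O_p$ is open. The intersection $\bigcap_pO_p$ consists of the points whose fibre has at most $j'$ elements, so it equals $Y_{j'}$. Therefore $Y_{j'}$ is a dense $G_\delta$ set.
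\end{proof}

\end{document}
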